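# Transition fronts and their minimal speed in space-periodic, time-heterogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monostable reaction–diffusion equations in $\mathbb R^N$ whose coefficients are periodic in space and depend arbitrarily on time. We prove that transition fronts exist in every direction, with no KPP condition and no linear instability of the zero state. In the KPP case we prove that there is a slowest front and that the least mean speeds of all fronts form a closed half-line. We give a formula for its endpoint in terms of the linearized equation. This answers two questions of Nadin and Rossi: a front with their threshold speed always exists, but that speed need not be minimal.

## 1. Introduction

### Setting

Consider
$$
\mathcal Pu:=\partial_tu-\operatorname{tr}(A(x,t)D^2u)+q(x,t)\cdot Du=f(x,t,u),\qquad x\in\mathbb R^N, \tag{1}
$$
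under the following hypotheses.

- **(H1)** $A$ is symmetric, bounded and uniformly continuous, with $A\ge\alpha I$ for some $\alpha>0$. The drift $q$ is bounded and measurable. $A,q,f$ are periodic in $x$ with respect to a common lattice.
- **(H2)** $f$ is measurable, uniformly Lipschitz in $u\in[0,1]$, and vanishes at $u=0$ and $u=1$. Moreover $f_0(u):=\inf_{x,t}f(x,t,u)>0$ for $0<u<1$.
- **(H3)** $|f(x,t,u)-\mu(x,t)u|\le C_fu^{1+\nu}$ for some function $\mu$ and some $\nu\in(0,1]$.

Then $\mu$ is bounded and nonnegative. It may vanish, even identically. We sometimes also assume

- **(KPP)** $f(x,t,u)\le\mu(x,t)u$,

which implies $\inf\mu>0$.

Fix a unit vector $e$ and write $z=x\cdot e$. Solutions of (1) take values in $[0,1]$. Following [2, 11], a *transition front*, or simply a *front*, is a solution $v$ defined for all $t\in\mathbb R$ that has a Lipschitz *position* $X(t)$ such that
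$$
v\to1\ \text{ as }z-X(t)\to-\infty,\qquad v\to0\ \text{ as }z-X(t)\to+\infty,
$$
uniformly. Its *least mean speed* is
$$
\lfloor X'\rfloor=\lim_{T\to\infty}\inf_{t\in\mathbb R}\frac{X(t+T)-X(t)}T .
$$

For $\lambda>0$, the linearized equation $\mathcal P\psi=\mu\psi$ has a solution comparable to $e^{-\lambda(z-S_\lambda(t))}$, with $S_\lambda$ Lipschitz (see §2). Put $c_\lambda=S_\lambda'$.

### Previous results

The best general result is due to Nadin and Rossi [11]. It assumes (KPP) and slightly more regularity than above. Let $\lambda_*$ be the supremum of those $\lambda$ for which $\lfloor c_\lambda-c_{\lambda'}\rfloor>0$ whenever $\lambda'>\lambda$ is close to $\lambda$, and let $c_*=\lfloor c_{\lambda_*}\rfloor$. They proved that every $\gamma>c_*$ is the least mean speed of a front, and that no front has least mean speed below a second number $c^*\le c_*$. They asked whether $c_*$ is minimal and whether it is attained.

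Minimality was known for space-time periodic media [8] and for equations in which only the reaction $f=f(t,u)$ depends on time [10, 13]. Shen [14] constructed noncritical fronts in recurrent, uniquely ergodic media. Hamel and Rossi [4] determined the admissible past and future speeds for $u_t=u_{xx}+f(t,u)$ when $f$ converges as $t\to\pm\infty$.

Recently Vo and Trang [16], working with cooperative systems, showed that the two thresholds agree for time almost periodic coefficients. They obtain a critical front under additional conditions, such as boundedness of the primitive of a certain almost periodic function. They record the general minimality question as open.

Without (KPP), existence is known in periodic media [1, 17] and for certain reactions close to ignition or KPP type [15, 18]. In one dimension, Nadin [9] constructed steepest entire solutions by the zero-number method. These are transition fronts provided that some transition front exists. Without spatial periodicity, fronts may fail to exist even under (KPP) [12].

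### Results

Let $g_\Lambda(z)=\min(1,e^{-\Lambda z})$ for $0<\Lambda<\infty$, and let $g_\infty(z)=\min(1,(1-z)_+)$. Let $u^{s,\Lambda}$ solve (1) with datum $g_\Lambda(z)$ at time $s$.

**Theorem 1 (existence for all monostable reactions).** *Under (H1)–(H3), equation (1) has a transition front in every direction.*

*More precisely, fix $\Lambda\in(0,\infty]$. There are functions $X^s$ with $|X^s(t)-X^s(t')|\le C(1+|t-t'|)$ such that, for all $t\ge s$ and $\theta\in(0,1)$,*
$$
u^{s,\Lambda}\le e^{-\lambda_1(z-X^s(t))},\qquad u^{s,\Lambda}\ge\theta\ \text{ for }z\le X^s(t)-C_\theta. \tag{2}
$$
*The positive constants $\lambda_1,C,C_\theta$ do not depend on $s$ or $t$. Along a sequence $s\to-\infty$, lattice translates of $u^{s,\Lambda}$ converge to a front $U_\Lambda$.*

We write $X_\Lambda$ for the position of $U_\Lambda$. The Heaviside datum lies between two lattice translates of $g_\infty$, so its solution also has uniformly bounded width.

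For $0<\lambda<\lambda'$, define the set of *record times*
$$
\mathcal R(\lambda,\lambda')=\Big\{r\in\mathbb R:\ \int_s^r(c_\lambda-c_{\lambda'})\ge0\ \text{ for all }s\le r\Big\}.
$$

**Theorem 2 (the exact set of speeds).** *Assume (H1)–(H3) and (KPP).*

*(a) The front $U_\infty$ is the slowest on all long time intervals. That is, the position $X$ of any front satisfies*
$$
X_\infty(t+T)-X_\infty(t)\le X(t+T)-X(t)+o(T)\quad\text{as }T\to\infty,\text{ uniformly in }t.
$$

*(b) Its least mean speed is*
$$
c_{\min}=\inf_{0<\lambda<\lambda'}\ \liminf_{T\to\infty}\ \inf_{r\in\mathcal R(\lambda,\lambda')}\frac1T\int_r^{r+T}c_\lambda\qquad(\inf\emptyset=+\infty). \tag{3}
$$

*(c) A front with least mean speed $\gamma$ exists if and only if $\gamma\ge c_{\min}$.*

No monotonicity or decay rate is assumed for the competing fronts. By [11] and (c), $c_{\min}\le c_*$, so **the speed $c_*$ is always attained**.

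**Example: $c_*$ need not be minimal.** Consider $u_t-u_{xx}+q(t)u_x=\mu(t)u(1-u)$ with smooth coefficients and $\mu>0$. Let $(\mu,q)=(4,0)$ for $t\le-1$ and $(\mu,q)=(1,4)$ for $t\ge1$. We may take
$$
c_\lambda=\lambda+q+\frac\mu\lambda,\qquad\text{so that}\qquad c_\lambda-c_{\lambda'}=(\lambda'-\lambda)\Big(\frac{\mu}{\lambda\lambda'}-1\Big).
$$
Then $\lambda_*=1$ and $c_*=5$, while $\min_\lambda\lfloor c_\lambda\rfloor=4$. If $\lambda\lambda'<4$, every $r\le-1$ is a record time, so (3) gives $c_{\min}=4<c_*$.

Now exchange the two regimes. Record times exist only if $\lambda\lambda'\le1$, and (3) gives $c_{\min}=5$. Thus no formula that is invariant under time reversal of the coefficients can give the minimal speed. This effect of the order of the regimes agrees with [4], and with a similar effect for branching random walks [3].

**Corollary 3 (media with averages).** *Under the hypotheses of Theorem 2, suppose that $S_\lambda(t)/t\to\bar c(\lambda)$ as $t\to\pm\infty$, for every $\lambda>0$. Then*
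$$
\lim_{t\to\pm\infty}X_\infty(t)/t=\min_{\lambda>0}\bar c(\lambda),
$$
*and every front satisfies $\liminf_{t\to\pm\infty}X(t)/t\ge\min\bar c$. If the averages of each $c_\lambda$ over $[t,t+T]$ converge uniformly in $t$, then so do those of $X_\infty'$, and $c_{\min}=\min\bar c$.*

The first hypothesis holds almost surely in media that are stationary and ergodic in time. The second holds in all time almost periodic media. In both classes we therefore obtain a critical front with no further condition.

Uniqueness, stability, and the set of speeds without (KPP) are not addressed here.

### Method

There are two main new arguments.

The first (§3) replaces the zero-number method, which goes back to [5] and is unavailable for $N\ge2$. If a solution exceeds an exponential barrier at one point, it does so along a backward path. Periodicity and Harnack's inequality turn this path into a moving hyperplane, a *wall*, behind which the comparison principle applies. The Harnack constant is lost only once, however long the path is.

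The second (§5) shows that the speed of an arbitrary front on one long time interval constrains the whole past of the medium. Its proof is an induction over dyadic time scales with slowly varying exponents.

## 2. Preliminaries

Solutions are continuous and belong to $W^{2,1}_{r,\mathrm{loc}}$ for all $r<\infty$. The letters $c,C$ denote positive constants that never depend on times. They are uniform when the exponents $p,r,\theta$ below range over bounded sets. We write $a\asymp b$ for $cb\le a\le Cb$. The symbol $\Delta F$ denotes the increment of a function $F(t)$ over an interval of length $L$.

We use the following standard facts [6, 7]:

- the comparison principle for functions of at most exponential growth, and the strong maximum principle;
- interior $W^{2,1}_r$ estimates, which bound spatial gradients when $r>N+2$;
- the Krylov–Safonov Harnack inequality.

By iteration, the last fact gives the following. If $w\ge0$ solves $\mathcal Pw=Vw$ after time $t-1$, with $V$ bounded, then
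$$
w(y,t+L)\ge e^{-C_ML}w(x,t)\qquad\text{for }L\ge1,\ |y-x|\le ML. \tag{4}
$$
This applies to solutions of (1), with $V=f/u$.

We also use a simple barrier. If $w\ge0$, $\mathcal Pw\ge0$, and $w(\cdot,s)\ge1$ on $\{z\le y\}$, then
$$
w\ge1-e^{z-y+C(t-s)}\qquad(t\ge s). \tag{5}
$$
All these facts hold with any bounded drift in place of $q$.

### Exponential solutions

For every $p\in\mathbb R$ there are an entire solution $\psi_p=e^{-pz}\eta_p$ of $\mathcal P\psi=\mu\psi$, with $\eta_p>0$ periodic in $x$, and a $C$-Lipschitz function $K_p$, such that
$$
\psi_p\asymp e^{-pz+K_p(t)},\qquad |D\psi_p|\le C\psi_p .
$$
This is the construction of [11, Lemmas 3.1 and 3.2], which we recall. The equation for $\eta_p$ has bounded periodic coefficients. After one time unit, its positive periodic solutions satisfy $\max_x\eta\le C\min_x\eta$, by Harnack's inequality and comparison. Take a normalized limit of solutions started at times tending to $-\infty$, and let $K_p$ interpolate $\log\max_x\eta_p$ linearly between integer times. For $p>0$ we set $S_p=K_p/p$.

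The conjugated operator
$$
\mathcal P_pw:=\psi_p^{-1}(\mathcal P-\mu)(\psi_pw)
$$
has the same form as $\mathcal P$, with the bounded periodic drift $q-2AD\psi_p/\psi_p$.

### Harmonic coordinates

The next lemma provides the harmonic coordinates familiar from homogenization.

**Lemma 4.** *Let $\mathcal Q=\partial_t-\operatorname{tr}(AD^2)+b\cdot D$, with $b$ bounded and periodic in $x$, and let $Q_{s,t}$ be its solution operator. There are $\mathbb R^N$-valued functions $\mathbf H(x,t)$ and $\mathbf G(t)$ with*
$$
\mathcal Q\mathbf H=0,\qquad |D\mathbf H|+|\mathbf G'|+|\mathbf H-(x-\mathbf G(t))|\le C .
$$
*Put $H=\mathbf H\cdot e$ and $G=\mathbf G\cdot e$. For $\theta$ in a bounded set and $t\ge s+1$,*
$$
e^{c\theta^2(t-s)}\le e^{\theta H(\cdot,t)}\,Q_{s,t}\big[e^{-\theta H(\cdot,s)}\big]\le e^{C\theta^2(t-s)}. \tag{6}
$$

*Proof.* Solve $\mathcal Q\chi=-b_i$ with $\chi=0$ at time $-n$. In one time unit, the homogeneous equation contracts the oscillation of periodic functions by a factor $1-c$, by Harnack's inequality. In the same time the source contributes at most $\|b\|_\infty$. Hence $\chi$ has bounded oscillation on each slab $\mathbb R^N\times[t,t+1]$, and therefore bounded gradient.

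Subtract $\chi(0,0)$ and let $n\to\infty$ along a subsequence. Put $\mathbf H_i=x_i+\chi$, and let $-\mathbf G_i$ interpolate $\chi(0,\cdot)$ between integer times. This proves the first assertion.

Next,
$$
\mathcal Qe^{-\theta H}=-\theta^2(ADH\cdot DH)\,e^{-\theta H}.
$$
This gives the upper bound in (6). It also shows that the middle expression in (6) is at least $1$ for all $t\ge s$. By iteration, it therefore suffices to prove the lower bound for $t=s+1$.

Fix $x$ and put $y=H(\cdot,s)-H(x,t)$. Then $Q_{s,t}[y](x)=0$, and
$$
e^{-\theta y}\ge1-\theta y+c\theta^2\min(y^2,1).
$$
We have $y\le-1$ on a half-space at bounded distance from $x$. By (5) and Harnack's inequality, $Q_{s,t}[\min(y^2,1)](x)\ge c$. Thus $Q_{s,t}[e^{-\theta y}](x)\ge1+c\theta^2$, as required. ∎

Write $\mathbf H_p,\mathbf G_p,H_p,G_p$ for these functions when $\mathcal Q=\mathcal P_p$, and $H^\circ,G^\circ$ when $\mathcal Q=\mathcal P$.

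The quotient $\psi_r/\psi_p$ solves $\mathcal P_pw=0$ and is comparable to
$$
e^{-(r-p)H_p}\exp\big(K_r-K_p-(r-p)G_p\big).
$$
So (6) gives, on every time interval,
$$
c(r-p)^2L-C\ \le\ \Delta K_r-\Delta K_p-(r-p)\Delta G_p\ \le\ C(r-p)^2L+C. \tag{7}
$$
Also $\mathcal P\psi_p\ge0\ge\mathcal Pe^{-pH^\circ}$, so comparison gives
$$
\Delta K_p\ge p\,\Delta G^\circ-C. \tag{8}
$$

### Backward paths

**Lemma 5.** *Let $\Gamma$ be continuous, and let $\Omega$ be one of the two sets $\{\sigma<t\le t_0,\ \pm(z-\Gamma(t))>0\}$. Let $w$ be continuous and bounded above on $\mathbb R^N\times[\sigma,t_0]$, with $\mathcal Pw\le Cw$ in the strong sense in $\Omega\cap\{w>0\}$. Suppose that $(x_0,t_0)\in\Omega$ and $w(x_0,t_0)>0$.*

*Then there are $\tau\in[\sigma,t_0)$ and a continuous path $\xi:[\tau,t_0]\to\mathbb R^N$ such that $\xi(t_0)=x_0$, $w(\xi(t),t)>0$ throughout, and either $\tau=\sigma$ or $\xi(\tau)\cdot e=\Gamma(\tau)$.*

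*Proof.* Let $O$ be the set of points that can be reached from $(x_0,t_0)$ by backward paths in $\Omega\cap\{w>0\}$. For $C'$ large and $\delta$ small, the function
$$
h=e^{-Ct}w-\delta\big(\sqrt{1+|x|^2}+C'(t-\sigma)\big)
$$
satisfies $\mathcal Ph<0$ in $\Omega\cap\{w>0\}$ and attains a positive maximum over $\overline O$. We have $w>0$ near the maximum point.

If that point were in $\Omega$, a small open backward cylinder below it would lie in $O$. This contradicts the strong maximum principle. So the point lies on the parabolic boundary of $\Omega$. A nearby point of $O$ can then be joined to that boundary by a short backward segment on which $w>0$. ∎

In particular, the comparison principle holds in such domains.

### Spreading of lower bounds

**Lemma 6.** *There is $c_1>0$ with the following property. Let $u$ solve (1), with $u(\cdot,\tau)\ge\delta>0$ on $\{z\le y\}$.*

*(a) For each $\theta<1$ there are $T,R$, depending on $\delta$ and $\theta$, such that $u(\cdot,\tau+T)\ge\theta$ on $\{z\le y-R\}$.*

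*(b) There is $\delta'>0$, depending on $\delta$, such that for all $t\ge\tau$,*
$$
u(\cdot,t+1)\ge\delta'\quad\text{on }\{z\le y+G^\circ(t)-G^\circ(\tau)+c_1(t-\tau)\}.
$$

*Proof.* Let $\omega'=f_0(\omega)$ with $\omega(\tau)=\delta$. For large $M$, the function $\omega(t)-e^{z-y+M(t-\tau)}$ is a subsolution where it is positive. Since $\omega\to1$, this proves (a).

For (b), suppose first that $u(\cdot,\tau)\ge1/2$ on $\{H^\circ\le h\}$. For $L\ge1$ put $E=\exp(-(H^\circ(\cdot,\tau)-h)/\sqrt L)$. For every $\beta>0$,
$$
2u(\cdot,\tau)\ge\beta(E-1)-\beta^2E^2,
$$
because the right side is at most $1/4$ and is negative where $E<1$. Now use $\mathcal Pu\ge0$ and (6). At time $\tau+L$, at points where $H^\circ=h+c\sqrt L/2$, we obtain
$$
2u\ge\beta(e^{c/2}-1)-\beta^2e^{4C}.
$$
For small $\beta$ this is a positive constant independent of $L$. The same argument applies to every smaller $h$, so the bound holds on all of $\{H^\circ\le h+c\sqrt L/2\}$.

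By (a), $u(\cdot,\tau+L+T)\ge1/2$ on $\{H^\circ\le h+c\sqrt L/2-C'\}$, where $T$ and $C'$ do not depend on $L$. Fix $L$ so that $c\sqrt L/2-C'\ge1$, and put $c_1=1/(L+T)$.

For general $\delta$, apply (a) once and then iterate this step. The subsolution from (a) covers the intermediate times. Finally, (4) removes the bounded loss in position. ∎

## 3. The wall argument and the proof of Theorem 1

Fix $\Lambda$ and let $u=u^{s,\Lambda}$. Constants may depend on $\Lambda$.

If $\Lambda<\infty$, comparison with multiples of $e^{\pm C(t-s)}(1+e^{\Lambda z})^{-1}$ gives
$$
u\asymp g_\Lambda(z)\qquad(s\le t\le s+2). \tag{9}
$$

For every $\Lambda$, comparison gives $u(x+\mathbf k,t)\le u(x,t)$ for all lattice vectors $\mathbf k$ with $\mathbf k\cdot e\ge0$. This yields a Harnack inequality on half-spaces: for each $R\ge0$,
$$
u(y,t+1)\ge c_R\,u(x,t)\qquad\text{if }y\cdot e\le x\cdot e+R\text{ and }t\ge s. \tag{10}
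$$

To prove (10), choose $\mathbf k$ with $\mathbf k\cdot e\ge0$ such that $y+\mathbf k$ is at distance at most $R+C$ from $x$. If $t\ge s+1$, apply (4). If $t<s+1$, there are three cases.

- If $\Lambda<\infty$, use (9).
- If $\Lambda=\infty$ and $x\cdot e\le2$, then $u(y,t+1)\ge c_R$ by (5) and Harnack's inequality.
- If $\Lambda=\infty$ and $x\cdot e>2$, the datum vanishes on $B_1(x)$. There $u$ extends by zero to a solution at earlier times, so Harnack's inequality again applies.

For a finite $\lambda\in(0,\Lambda]$ we track the exponential envelope of $u$, as in [18]:
$$
Y(t)=\frac1\lambda\log\sup_x e^{\lambda z}u(x,t).
$$
We have $0\le Y(s)\le1$. Exponential supersolutions and (10) give $|Y(t)-Y(t')|\le C(1+|t-t'|)$.

Call a time $t$ *$\delta$-good* if $u(\cdot,t+2)\ge\delta$ on $\{z\le Y(t)\}$.

**Proposition 7.** *Fix $\lambda$ as above, $0<\kappa\le\nu\lambda$ and $\varepsilon>0$, and put*
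$$
W(t)=\frac{K_{\lambda+\kappa}(t)-K_\lambda(t)}\kappa+\varepsilon t.
$$
*There is $C_0$, and for each $R\ge0$ there is $\delta>0$, with the following property. Suppose that $s\le\sigma<t_0$ and*
$$
(W-S_\lambda)(t_0)-(W-S_\lambda)(t)\le R\qquad\text{for all }t\in[\sigma,t_0]. \tag{11}
$$
*Then either $t_0$ is $\delta$-good, or*
$$
\sigma>s\quad\text{and}\quad Y(t_0)-Y(\sigma)\le S_\lambda(t_0)-S_\lambda(\sigma)+C_0. \tag{12}
$$

*Proof.* In this proof constants may depend on $\lambda,\kappa,\varepsilon$, but only $\delta$ depends on $R$.

**Step 1: barriers.** Choose $x_0$, with $z_0=x_0\cdot e$, such that
$$
u(x_0,t_0)\ge\tfrac12e^{-\lambda(z_0-Y(t_0))}.
$$
Since $u\le1$, we have $z_0\ge Y(t_0)-C$. Let $\psi$ be the multiple of $\psi_\lambda$ with $\psi(x_0,t_0)=u(x_0,t_0)/2$. Put
$$
S(t)=Y(t_0)+S_\lambda(t)-S_\lambda(t_0),\qquad Z(t)=Y(t_0)+R+W(t)-W(t_0).
$$
Then $\psi\asymp e^{-\lambda(z-S)}$. By (11), $S\le Z$ on $[\sigma,t_0]$. Hence $\psi\le Ce^{-\lambda(z-Z)}$ for $t\in[\sigma,t_0+1]$, and we work on this interval.

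A suitable constant multiple $\zeta$ of $e^{\kappa\varepsilon t}\psi_{\lambda+\kappa}$ satisfies
$$
\zeta\asymp e^{-\kappa(z-Z)}\psi,\qquad(\mathcal P-\mu)\zeta=\kappa\varepsilon\zeta .
$$
Since $\kappa\le\nu\lambda$, we can multiply $\zeta$ by a large constant so that
$$
\zeta\ge\psi\ \text{ for }z\le Z,\qquad \kappa\varepsilon\zeta\ge C_f(2\psi)^{1+\nu}\ \text{ for }z\ge Z.
$$
Then fix $R_1>0$ so that $\zeta\le\psi/2\le1/4$ for $z\ge Z+R_1-\|W'\|_\infty$. By (H3):

- $\psi+\zeta$ is a supersolution of (1) in $\{z>Z+R_1\}$;
- for small $\beta>0$, the function $\beta(\psi-\zeta)$ is at most $1$, is positive only where $z>Z$, and is a subsolution where it is positive.

**Step 2: the path.** If $z_0\le Z(t_0)+R_1$, then $u(x_0,t_0)\ge\frac12e^{-\lambda(R+R_1)}$, and $t_0$ is good by (10).

Assume from now on that $z_0>Z(t_0)+R_1$. Then $u>\psi+\zeta$ at $(x_0,t_0)$. Apply Lemma 5 to $u-\psi-\zeta$ in $\{z>Z+R_1\}$. We obtain a path $\xi$ on $[\tau,t_0]$ along which $u>\psi$.

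If $\tau=\sigma>s$, then $Y(\sigma)\ge S(\sigma)-C_0$, which is (12). In the remaining cases, $\tau=s$ or $\xi(\tau)\cdot e=Z(\tau)+R_1$.

**Step 3: the wall.** Put $\Gamma(t)=\xi(t-1)\cdot e$ for $\tau+1\le t\le t_0+1$. By (10),
$$
u(x,t)\ge c\,e^{-\lambda(\Gamma(t)-S(t))}\qquad\text{for }z\le\Gamma(t). \tag{13}
$$
In particular, $u\ge c\psi$ on the whole moving hyperplane $\{z=\Gamma(t)\}$.

We claim that $u\ge c\psi$ also holds in the slab $\{Z\le z\le\Gamma\}$ at time $\tau+1$. If $\xi(\tau)\cdot e=Z(\tau)+R_1$, the slab has bounded thickness, and the claim follows from (13). Suppose instead that $\tau=s$.

- In the part of the slab where $z\le0$, we have $u\ge c$ by (10), and $\psi\le C$.
- If $\Lambda=\infty$, then $\Gamma(s+1)\le1$ because $u(\xi(s),s)>0$. So (13) covers the part where $z\ge0$.
- If $\Lambda<\infty$, then by (9) the ratio $u/\psi$ is comparable on $\{z\ge0\}$ to a multiple of the nonincreasing function $e^{-(\Lambda-\lambda)z}$. So the bound on the wall extends to $0\le z\le\Gamma$.

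This proves the claim.

For a small fixed $\beta$, comparison now gives $u\ge\beta(\psi-\zeta)$ throughout $\{z\le\Gamma(t)\}$. Since $\Gamma(t_0+1)=z_0>Z(t_0)+R_1$, we obtain
$$
u(\cdot,t_0+1)\ge\beta\psi/2\ge ce^{-\lambda(R+R_1)}\qquad\text{on }\{z=Y(t_0)+R+R_1\}.
$$
By (10), $t_0$ is good. ∎

**Proof of Theorem 1.** Take $\lambda\le\min(1,\Lambda)$, $\kappa=\nu\lambda$ and $\varepsilon=\lambda$. Use (7) with $p=0$, and (8) with $p=-\lambda$. Up to errors $O(\lambda L+1/\lambda)$, whose implied constants do not depend on $\lambda$, we get
$$
\Delta W=\Delta G_0,\qquad \Delta S_\lambda=\Delta G_0+\frac{\Delta K_0}\lambda,\qquad \Delta G_0\le\Delta G^\circ+\frac{\Delta K_0}\lambda .
$$
On an interval where $\Delta(W-S_\lambda)=R$, the first two relations give $\Delta K_0/\lambda=-R$ up to the same error. Hence, on such an interval,
$$
\Delta S_\lambda\le\Delta G^\circ-2R+C_1(\lambda L+1/\lambda). \tag{14}
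$$
Fix $\lambda$ with $C_1\lambda\le c_1$. Then fix $R>\|W'-S_\lambda'\|_\infty$ with $2R\ge C_0+C_1/\lambda$.

Let $t_0>s$. Let $\sigma$ be the last $t\in(s,t_0)$ at which the left side of (11) equals $R$, or let $\sigma=s$ if there is no such time. Then (11) holds. By Proposition 7 and (14), either $t_0$ is $\delta$-good, or $s<\sigma\le t_0-1$ and
$$
Y(t_0)-Y(\sigma)\le G^\circ(t_0)-G^\circ(\sigma)+c_1(t_0-\sigma).
$$
In the second case, repeat the argument starting from $\sigma$. After finitely many steps we reach a $\delta$-good time $\tau\le t_0$ with
$$
Y(t_0)\le Y(\tau)+G^\circ(t_0)-G^\circ(\tau)+c_1(t_0-\tau).
$$
Lemma 6(b), applied from time $\tau+2$, gives $u(\cdot,t_0+3)\ge\delta'$ on $\{z\le Y(t_0)-C\}$.

Set $X^s=Y$ and $\lambda_1=\lambda$. The first inequality in (2) holds by definition. The second follows from Lemma 6(a) outside a bounded initial time interval, and from (5) on that interval.

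Finally, choose lattice vectors $\mathbf k_s$ with $|\mathbf k_s\cdot e-X^s(0)|\le C$. Along a sequence $s\to-\infty$, the solutions $u^{s,\Lambda}(\cdot+\mathbf k_s,\cdot)$ converge locally uniformly to an entire solution $U_\Lambda$, and $X^s-\mathbf k_s\cdot e$ converges at every integer time. Let $X_\Lambda$ interpolate these limits linearly. Then $X_\Lambda$ is Lipschitz, and (2) shows that $U_\Lambda$ is a front with position $X_\Lambda$. ∎

## 4. Estimates in the KPP case

From now on we assume (KPP).

### An upper bound after record times

**Proposition 8.** *Let $0<\lambda<\lambda'$ and $\lambda\le\Lambda$. There is $C=C(\lambda,\lambda',\Lambda)$ such that*
$$
X_\Lambda(t)-X_\Lambda(r)\le S_\lambda(t)-S_\lambda(r)+C\qquad\text{for all }r\in\mathcal R(\lambda,\lambda')\text{ and }t\ge r.
$$

*Proof.* On every interval ending at $r$ we have $\Delta S_{\lambda'}\le\Delta S_\lambda$. Hence $\Delta K_{\lambda'}-\Delta K_\lambda\le(\lambda'-\lambda)\Delta S_\lambda$. By (7),
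$$
\Delta G_\lambda\le\Delta S_\lambda-c(\lambda'-\lambda)L+C,\qquad \Delta W\le\Delta G_\lambda+(C\kappa+\varepsilon)L+C/\kappa .
$$
For small $\kappa$ and $\varepsilon$, condition (11) therefore holds with $t_0=r$, with $\sigma=s$ for any $s<r$, and with a fixed $R$. So $r$ is $\delta$-good for the envelope $Y$ of exponent $\lambda$. By (2), $Y(r)\le X^s(r)+C$.

By (KPP), multiples of $\psi_\lambda$ are supersolutions. Thus, for $t\ge r$,
$$
u^{s,\Lambda}\le C\exp\big(-\lambda[z-X^s(r)-S_\lambda(t)+S_\lambda(r)]\big).
$$
Using (2) again gives the stated bound for $X^s$. Let $s\to-\infty$. ∎

### Lower bounds along rays

A *$p$-ray* is a moving hyperplane $\{z=G_p(t)+\text{const}\}$.

**Lemma 9.** *Let $v$ solve (1) for $t>t_1-1$, and let $t_2=t_1+L$ with $L\ge1$. Let $\Psi$ be a positive multiple of $\psi_p$ with $\Psi\le1$ on a given $p$-ray for $t_1\le t\le t_2$. If $v\ge\Psi$ at some point of the ray at time $t_1$, then $v\ge e^{-C\sqrt L}\Psi$ at some point of the ray at time $t_2$.*

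*Proof.* Let $x_1$ be the given point, and put $\xi(t)=x_1+\mathbf G_p(t)-\mathbf G_p(t_1)$. This curve lies on the ray. Add a constant to $\mathbf H_p$ so that $|\mathbf H_p-(x-\xi(t))|\le C$.

For a large constant $C_2$, the function $\phi=|\mathbf H_p|^2+C_2(t-t_1)$ satisfies $\mathcal P_p\phi\ge1$. Fix a constant $M$ such that $\phi(\xi(t_2),t_2)\le ML/2$, and put
$$
\underline v=\beta\Psi\Big(1-\frac\phi{ML}\Big),\qquad\beta=e^{-C_3\sqrt L}.
$$
Where $\underline v>0$ we have $|x-\xi(t)|\le C\sqrt L$, and so $\Psi\le e^{C\sqrt L}$. If $C_3$ is large, then on this set $\underline v\le1$ and
$$
(\mathcal P-\mu)\underline v\le-\frac{\beta\Psi}{ML}\le-C_f\underline v^{1+\nu}.
$$
So $\underline v$ is a subsolution where it is positive. After increasing $C_3$, inequality (4) gives $\underline v\le v$ at time $t_1+\sqrt L$. Comparison then yields $v\ge\beta\Psi/2$ at $(\xi(t_2),t_2)$. ∎

As a first consequence, every front $v$ satisfies
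$$
v\le Ce^{-\lambda_0(z-X(t))} \tag{15}
$$
with positive constants depending on $v$.

Indeed, comparison gives $\Delta K_0\ge L\inf\mu-C$. Fix $L$ large and then $m_0>0$ small. By Lemma 9 with $p=0$, a value $v(x,t)=m\le m_0$ produces a value at least $2m$ at time $t+L$, at a point whose $z$-coordinate differs by at most $CL$. After $O(1+|\log m|)$ such steps the value exceeds $m_0$, so the point reached is at most a bounded distance ahead of the front. Since $X$ is Lipschitz, $z-X(t)\le C(1+|\log m|)$. This is (15).

### Windows

A *window* is a sequence $(t_n,T_n)$ with $T_n\to\infty$. A Lipschitz function $F$ has *slope* $\gamma$ in the window if
$$
\frac{F(t_n+\tau T_n)-F(t_n)}{T_n}\to\gamma\tau\qquad\text{locally uniformly in }\tau\in\mathbb R.
$$
The window is *regular* if $K_p$ has a slope $k(p)$ for every $p>0$. By (7), it is enough to check this for rational $p$.

**Lemma 10.** *Given Lipschitz functions $F$ and $F_1$, there is a regular window in which $F_1$ has a slope and $F$ has slope $\lfloor F'\rfloor$.*

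*Proof.* Choose intervals $[b_m,b_m+L_m]$, with $L_m\to\infty$, on which the average of $F'$ tends to $\lfloor F'\rfloor$. Let $\Phi$ range over $F$, $F_1$ and the $K_p$ with $p$ rational. Along a subsequence, all the functions
$$
\tau\mapsto\frac{\Phi(b_m+\tau L_m)-\Phi(b_m)}{L_m}
$$
converge uniformly on $[0,1]$ to Lipschitz limits.

The limit for $F$ has all difference quotients at least $\lfloor F'\rfloor$, with equality between $0$ and $1$. It is therefore linear. Choose $\tau_0\in(0,1)$ at which all the countably many limits are differentiable. Take $t_n=b_m+\tau_0L_m$ and $T_n=L_m/n$, where $m=m(n)$ grows sufficiently fast. ∎

In a regular window, (7) shows that $k$ is differentiable and strictly convex, and that $G_p$ has slope $k'(p)$. It also shows that $k$ is locally bounded and locally Lipschitz, uniformly over all regular windows. Comparison in the equation for $\eta_p$ gives
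$$
k(p)\ge\alpha p^2-\|q\|_\infty p+\inf\mu. \tag{16}
$$
Hence $k(p)/p$ has a unique minimizer $p^*$, and $p^*\le P$ for a constant $P$ independent of the window. The function
$$
a(p)=pk'(p)-k(p)
$$
is negative for $p<p^*$ and vanishes at $p^*$. In particular, $k(p)/p$ is strictly decreasing on $(0,p^*]$.

**Lemma 11.** *In a regular window, the position of every front satisfies, for $\tau_1<\tau_2$,*
$$
\liminf_{n\to\infty}\frac{X(t_n+\tau_2T_n)-X(t_n+\tau_1T_n)}{(\tau_2-\tau_1)T_n}\ge\frac{k(p^*)}{p^*}.
$$

*Proof.* At time $t_n+\tau_1T_n$, start a $p^*$-ray a bounded distance behind the front, where $v\ge1/2$. Since $a(p^*)=0$, the function $\log\psi_{p^*}$ varies by $o(T_n)$ on this ray up to time $t_n+\tau_2T_n$.

Let $\Psi$ be the multiple of $\psi_{p^*}$ whose supremum on this part of the ray is $1/2$. Lemma 9 gives a point on the ray at the final time where $v\ge e^{-o(T_n)}$. By (15), this point is at most $o(T_n)$ ahead of the front. The ray has slope $k'(p^*)=k(p^*)/p^*$, and the lemma follows. ∎

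Consequently, if the position of a front has slope $\gamma$ in a regular window, there is a unique number $p_\gamma$ with
$$
0<p_\gamma\le p^*,\qquad k(p_\gamma)/p_\gamma=\gamma .
$$

## 5. The speed of a front constrains the past

**Proposition 12.** *Let $v$ be a front whose position $X$ has slope $\gamma$ in a regular window.*

*(i) If $0<\lambda<\lambda'<p_\gamma$, then $\mathcal R(\lambda,\lambda')$ meets $[t_n-T_n,t_n]$ for all large $n$.*

*(ii) If $v=U_\Lambda$, then $p_\gamma\le\Lambda$.*

*Proof.* Suppose that (i) fails along a subsequence, or that (ii) fails. Put $\bar p=\lambda'$ in the first case and $\bar p=\Lambda$ in the second. Fix $\hat p\in(\bar p,p_\gamma)$. We shall prove
$$
\gamma\ge k(\hat p)/\hat p. \tag{17}
$$
This is a contradiction, because $\hat p<p_\gamma\le p^*$.

Throughout, $n$ is large, $T=T_n$, and constants do not depend on $n$. In case (ii), we replace $v$ by a translated approximant $u^{s,\Lambda}(\cdot+\mathbf k_s,\cdot)$ with $s<t_n-T-1$, whose position is within $C$ of $X$ on $[t_n-T,t_n]$. By (2), on that interval it still satisfies (15), and $v\ge1/2$ for $z\le X(t)-C$.

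**Notation.** We use the backward time $L=t_n-t$ and write $F[L]=F(t_n)-F(t_n-L)$. For a number $z_*$ to be chosen in Step 1, put
$$
\Psi_p=e^{pz_*-K_p(t_n)}\psi_p,\qquad \ell_p(L)=z_*-G_p[L],\qquad a_p[L]=pG_p[L]-K_p[L].
$$
Then $\Psi_p\asymp e^{-p(z-z_*)-K_p[L]}$. On the $p$-ray $\{z=\ell_p(L)\}$ we have $\Psi_p\asymp e^{a_p[L]}$.

Let $\bar p\le r<p\le\hat p$. By (7), both of the numbers
$$
B_1=K_r[L]-K_p[L]+(p-r)G_p[L],\qquad B_2=K_p[L]-K_r[L]-(p-r)G_r[L]
$$
are at least $c(p-r)^2L-C$. Moreover,
$$
B_1+B_2=(p-r)(G_p[L]-G_r[L]),\qquad pB_1+rB_2=(p-r)(a_p[L]-a_r[L]),
$$
and $\Psi_r\le Ce^{-B_1}\Psi_p$ for $z\le\ell_p(L)$. So whenever $(p-r)^2L$ exceeds a fixed constant,
$$
\ell_p(L)\le\ell_r(L),\qquad a_r[L]\le a_p[L],\qquad \Psi_r\le Ce^{-c(p-r)^2L}\Psi_p\ \text{ for }z\le\ell_p(L). \tag{18}
$$

Define
$$
L_j=2^jT,\qquad p_j=\bar p+L_j^{-1/10}\quad(j\ge0),\qquad p_{-1}=\hat p,
$$
and let $p(L)=p_j$ for $L_j\le L<L_{j+1}$. Note that
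$$
(p_{j-1}-p_j)^2L_j\ge cL_j^{4/5}\qquad(j\ge0). \tag{19}
$$

**Step 1: the first scale.** For $\bar p\le p\le p_0$ and $0\le L\le T$, (18) and the regularity of the window give
$$
a_p[L]\le a_{\hat p}[L]+C\le a(\hat p)L+o(T),\qquad\text{where }a(\hat p)<0. \tag{20}
$$
Let $E$ be $T^{2/3}$ plus the supremum of $a_p[L]$ over this range of $p$ and $L$. Then $T^{2/3}\le E=o(T)$. Choose
$$
z_*=X(t_n)+3E/\lambda_0 .
$$
We claim that
$$
v<\Psi_p\ \text{ on }\{z=\ell_p(L)\}\qquad\text{for }T/2\le L\le T,\ \bar p\le p\le p_0. \tag{21}
$$
Otherwise Lemma 9, applied to $e^{-E}\Psi_p$, gives a point with $t=t_n$ and $z=z_*$ at which $v\ge ce^{-E-C\sqrt T}\ge e^{-2E}$. But (15) gives $v\le Ce^{-3E}$ there. This proves (21).

**Step 2: a stopping time.** Let $\bar L$ be the first $L\ge T$ such that
$$
a_{p(L)}[L]\ge-L^{2/3}. \tag{22}
$$
If such an $L$ exists, there is a first one, by right continuity. In case (ii), we stop instead at $\bar L=t_n-s-1$ if (22) has not occurred by then.

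In case (i), we check that (22) does occur. A maximum point of $S_\lambda-S_{\lambda'}$ on $[t_n-T,t_n]$ is not a record time. So there is $L>T$ with $S_\lambda[L]<S_{\lambda'}[L]$, that is, $K_\lambda[L]<(\lambda/\lambda')K_{\lambda'}[L]$. Inserting this in (7), with $p=\lambda'$ and $r=\lambda$, gives $a_{\lambda'}[L]\ge-C$. By (18), $a_{p(L)}[L]\ge-C$, and (22) holds.

Thus $\bar L$ is finite in both cases.

**Step 3: upper bounds on the rays.** Let $T\le L\le\bar L$, and suppose that (22) fails on all of $[T,L]$. Put $p=p(L)$. We claim that
$$
v\le\exp(L^{3/5})\,\Psi_p\qquad\text{on }\{z=\ell_p(L)\}. \tag{23}
$$
First, $a_p[h]\le-h^{2/3}$ for all $h\in[T/2,L]$. For $h\le T$ this follows from (20). For $h\ge T$ it follows from $a_p[h]\le a_{p(h)}[h]$, which holds by (18) and (19).

Now let $h\in[T,L]$, and suppose that $v\ge\exp(h^{3/5})\Psi_p$ at a point of the $p$-ray at backward time $h$. On the part of the ray between backward times $h$ and $h/2$,
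$$
\exp(h^{3/5})\Psi_p\le C\exp\big(h^{3/5}-(h/2)^{2/3}\big)\le1 .
$$
Lemma 9 therefore gives a point of the ray at backward time $h/2$ where
$$
v/\Psi_p\ge\exp\big(h^{3/5}-C\sqrt h\big)\ge\exp\big((h/2)^{3/5}\big).
$$
If (23) failed, repeated halving would contradict (21). This proves (23).

**Step 4: upper bounds behind the rays.** Let $\bar L\in[L_J,L_{J+1})$, and put $M_j=\exp(2L_j^{2/3})$. We claim that at backward time $\bar L$,
$$
v\le M_J\Psi_{p_J}\qquad\text{for }z\le\ell_{p_J}. \tag{24}
$$

If (22) holds at $\bar L$, then on this half-space
$$
M_J\Psi_{p_J}\ge c\exp\big(2L_J^{2/3}-\bar L^{2/3}\big)\ge1\ge v.
$$
Otherwise we are in case (ii), at time $s+1$. By (9), $v/\Psi_{p_J}$ is then comparable to a multiple of $g_\Lambda(z)e^{p_Jz}$. This function is increasing because $p_J>\Lambda$. So (24) follows from (23).

Since $\mathcal Pv\le\mu v$, comparison with the boundary bound (23) propagates (24) forward in time, to backward time $L_J$. There (18) and (19) give
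$$
v\le C\exp\big(2L_J^{2/3}-cL_J^{4/5}\big)\Psi_{p_{J-1}}\le\Psi_{p_{J-1}}\qquad\text{for }z\le\ell_{p_{J-1}}(L_J).
$$
If $J\ge1$, this implies (24) at backward time $L_J$, with $J-1$ in place of $J$. We repeat the argument on each dyadic interval. At the end we obtain
$$
v(\cdot,t_n-T)\le\Psi_{\hat p}(\cdot,t_n-T)\qquad\text{for }z\le\ell_{\hat p}(T). \tag{25}
$$

**Step 5: conclusion.** Put $z_1=z_*-K_{\hat p}[T]/\hat p+C$, where $C$ is so large that $\Psi_{\hat p}<1/2$ on $\{z=z_1\}$ at time $t_n-T$. Since $a_{\hat p}[T]\to-\infty$, we have $z_1\le\ell_{\hat p}(T)$.

By (25), $v<1/2$ on this hyperplane, so $X(t_n-T)\le z_1+C$. As $z_*=X(t_n)+o(T)$,
$$
X(t_n)-X(t_n-T)\ge K_{\hat p}[T]/\hat p-o(T).
$$
Dividing by $T$ gives (17). ∎

## 6. Proofs of Theorem 2 and Corollary 3

Suppose that the position of some front has slope $\gamma$ in a regular window. Let $\Lambda\in(0,\infty]$, and take $0<\lambda<\lambda'<\min(p_\gamma,\Lambda)$. Proposition 12(i) provides record times $r_n\in[t_n-T_n,t_n]$. Proposition 8 then gives
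$$
\limsup_{n\to\infty}\frac{X_\Lambda(r_n+T_n)-X_\Lambda(r_n)}{T_n}\le\lim_{n\to\infty}\frac1{T_n}\int_{r_n}^{r_n+T_n}c_\lambda=\frac{k(\lambda)}\lambda. \tag{26}
$$

**Proof of Theorem 2(a).** By Lemma 10, there is a regular window in which $X$ and $X_\infty$ have slopes $\gamma$ and $\gamma_\infty$ with $\gamma-\gamma_\infty=\lfloor X'-X_\infty'\rfloor$. Let $\lambda\uparrow p_\gamma$ in (26), with $\Lambda=\infty$. This gives $\gamma_\infty\le\gamma$. Hence $\lfloor X'-X_\infty'\rfloor\ge0$, which is (a).

**Proof of (b).** Let $c_{\min}$ denote the right side of (3). Proposition 8 gives $\lfloor X_\infty'\rfloor\le c_{\min}$.

Conversely, choose a regular window in which $X_\infty$ has slope $\gamma=\lfloor X_\infty'\rfloor$. The equality in (26) shows that $c_{\min}\le k(\lambda)/\lambda$ for every $\lambda<p_\gamma$. Letting $\lambda\uparrow p_\gamma$ gives $c_{\min}\le\gamma$.

**Proof of (c).** Necessity follows from (a) and (b).

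For sufficiency, put $h(\Lambda)=\lfloor X_\Lambda'\rfloor$. Given $\Lambda_2\in(0,\infty]$, choose a regular window in which $X_{\Lambda_2}$ has slope $\gamma=h(\Lambda_2)$. By Proposition 12(ii), $p_\gamma\le\min(\Lambda_2,P)$. By (26), for every $\Lambda_1$,
$$
h(\Lambda_1)\le k(m)/m,\qquad\text{where }m=\min(p_\gamma,\Lambda_1).
$$
We draw three conclusions.

1. Either $m=p_\gamma$, or $\Lambda_1=m<p_\gamma\le\Lambda_2$. So $h(\Lambda_1)\le h(\Lambda_2)+C|\Lambda_1-\Lambda_2|$ for $\Lambda_1,\Lambda_2$ in a compact subset of $(0,\infty)$. By symmetry, $h$ is continuous on $(0,\infty)$.
2. Taking $\Lambda_2=\infty$ and $\Lambda_1=P$ gives $h(P)\le c_{\min}$. Hence $h(P)=c_{\min}$.
3. By (16), $h(\Lambda_2)=k(p_\gamma)/p_\gamma\ge(\inf\mu)/\Lambda_2-\|q\|_\infty$. This tends to $+\infty$ as $\Lambda_2\to0$.

By the intermediate value theorem, $h$ takes every value in $[c_{\min},\infty)$. ∎

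**Proof of Corollary 3.** Every window $(0,T_n)$ is regular, with $k(p)=p\,\bar c(p)$. So Lemma 11 gives the lower bound for all fronts.

Let $\lambda<\lambda'<p^*$ and $F=S_\lambda-S_{\lambda'}$. Then $F(t)/t$ tends to a positive limit as $t\to\pm\infty$. Hence $F$ attains its maximum over $(-\infty,t]$ at a record time $r(t)$, and $r(t)=t+o(|t|)$.

Apply Proposition 8 on $[r(0),t]$ for $t>0$, and on $[r(t),0]$ for $t<0$. This gives $\limsup_{t\to\pm\infty}X_\infty(t)/t\le\bar c(\lambda)$. Now let $\lambda\uparrow p^*$.

If the averages converge uniformly, then every window is regular with the same $k$, and $t-r(t)$ is bounded. Lemma 11 and Proposition 8 then give both bounds uniformly over all long intervals. ∎

It remains to verify the two examples mentioned after Corollary 3. Let $w$ solve $\mathcal Pw=\mu w$ with $w(\cdot,s)=e^{-pz}$, and put $m_p(s,t)=\log\sup_xe^{pz}w(x,t)$. By comparison, $m_p$ is subadditive and
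$$
|m_p(s,t)-(K_p(t)-K_p(s))|\le C.
$$

Suppose the coefficients are stationary and ergodic in time, with deterministic constants in the hypotheses. Kingman's subadditive ergodic theorem gives almost sure convergence of $K_p(t)/t$ as $t\to\pm\infty$, to the same limit, for all rational $p$. By (7) this extends to all $p$.

Suppose instead that $A,q,\mu$ are almost periodic in $t$, uniformly in $x$. By continuous dependence on the coefficients, $s\mapsto m_p(s,s+T)$ is almost periodic, so it has a uniform mean. The upper and least means of $K_p'$ therefore differ by at most $C/T$ for every $T$, and so they coincide.
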